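\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\OO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\hh{\mathbf{h}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\pr}{pr}

\title{The Gieseker--Petri Theorem for abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Brill--Noether and Gieseker--Petri Theorems for equivariant line bundles on a general Galois cover of curves, with arbitrary ramification, whose group is abelian and contains no Klein four-group. For every other abelian group the Petri statement fails in genus two. Along the way, we show that on a very general curve the Petri maps of all twists of a line bundle by torsion points of odd order have linearly independent images.
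\end{abstract}

\maketitle

An \emph{abelian cover} is a Galois cover $\pi:X\rightarrow C$ of smooth connected complex projective curves whose group $G$ is abelian. We denote by $g$ the genus of $C$. The equivariant maps from $X$ to projectivized representations of $G$ are given by $G$-linearized line bundles $M$ on $X$. Such a bundle has an eigensheaf decomposition
$$\pi_*M=\bigoplus_{\chi\in \widehat{G}} A_{\chi}$$
into line bundles on $C$, and $h^0(C,A_{\chi})$ is the multiplicity of the character $\chi$ in $H^0(X,M)$. The equivariant deformations of $M$ that preserve its sections are governed by the \emph{equivariant Petri map}
$$\mu_M^G:\Bigl(H^0(X,M)\otimes H^0(X,K_X\otimes M^{\vee})\Bigr)^G\longrightarrow H^0(X,K_X)^G=H^0(C,K_C).$$

When $G$ is trivial and $C$ is general, this map is injective by Gieseker's theorem \cite{Gi}, which refines the Brill--Noether Theorem of \cite{GH}. A curve with automorphisms is special in moduli, and both theorems can fail for it. Our main result decides for which abelian groups the equivariant form of Petri's statement is always true.

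\begin{thm}\label{main}
Let $G$ be a finite abelian group with no subgroup isomorphic to $\ZZ/2\times \ZZ/2$, and let $[C,b_1,\ldots,b_m]\in \cM_{g,m}$ be general, where $g\geq 2$ and $m\geq 0$. Then $\mu_M^G$ is injective for every $G$-cover $X\rightarrow C$ unramified outside $b_1,\ldots,b_m$ and every $G$-linearized line bundle $M$ on $X$. For any other finite abelian group, this statement is false when $g=2$ and $m$ is large.
\end{thm}

The theorem applies to all abelian groups of odd order. It also applies to all cyclic groups, for which every invariant line bundle can be linearized.

\vskip 4pt

Theorem \ref{main} solves the corresponding Brill--Noether problem, which asks which representations of $G$ occur in spaces of sections. We fix $M$ and a vector $\hh=(h_{\chi})$ of non-negative integers such that $k_{\chi}:=h_{\chi}+g-1-\deg A_{\chi}\geq 0$ for all $\chi$. By Riemann--Roch, the last condition costs no generality. We consider the determinantal subscheme
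$$W^{\hh}(M):=\Bigl\{\alpha\in \Pic^0(C): \chi \mbox{ occurs at least } h_{\chi} \mbox{ times in } H^0(X,M\otimes \pi^*\alpha), \mbox{ for all } \chi\Bigr\}$$
and the \emph{equivariant Brill--Noether number} $\rho_G:=g-\sum_{\chi}h_{\chi}k_{\chi}$.

\begin{thm}\label{loci}
For a general cover as in Theorem \ref{main}, the scheme $W^{\hh}(M)$ is non-empty if and only if $\rho_G\geq 0$. In that case it is normal and Cohen--Macaulay of pure dimension $\rho_G$, and its class equals
$$\prod_{\chi\in \widehat{G}}\ \prod_{a=0}^{h_{\chi}-1}\frac{a!}{(k_{\chi}+a)!}\cdot \theta^{g-\rho_G}.$$
If $\rho_G>0$, then it is irreducible.
\end{thm}

Earlier work on the Brill--Noether theory of Galois covers has concentrated on double covers and on \'etale cyclic covers. Welters \cite{W} proved a Petri theorem for the line bundles of norm $K_C$ on a general \'etale double cover. General double covers with $2$, $4$ or $6$ branch points are Brill--Noether general by \cite{DL}, the first case being due to Bud. A general \'etale cyclic cover of degree $\ell$ has genus $\tilde g=\ell(g-1)+1$, and Schwarz \cite{S} proved that it has no $\mathfrak g^r_d$ when
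$$\rho(\tilde g,r,d):=\tilde g-(r+1)(\tilde g-d+r)<-r.$$
Linear series in the remaining negative range do occur: for $\ell=2$ and $g$ even there are pencils with $\rho=-1$, see Aprodu--Farkas \cite{AF}. Theorem \ref{loci} determines all the invariant ones.

\begin{thm}\label{cyclic}
Let $X\rightarrow C$ be an \'etale cyclic cover of degree $\ell\geq 2$ of a general curve of genus $g\geq 2$. Fix $r\geq 0$ and $0\leq d\leq \tilde g-1$, and let $b\in\{0,\ldots,\ell-1\}$ be the residue of $r+1$ modulo $\ell$. Then $W^r_d(X)$ contains an invariant line bundle if and only if
$$\ell \mid d \ \ \mbox{ and } \ \ \rho(\tilde g,r,d)\geq (b-1)(\ell-b-1).$$
When $\rho(\tilde g,r,d)<0$, this happens exactly if $\ell$ divides both $d$ and $r+1$, and $\rho(\tilde g,r,d)=1-\ell$. In that case we can write $r+1=\ell h$ and $g=\ell hk$, and the number of invariant line bundles in $W^r_d(X)$ equals
$$\frac{g!}{\ell}\Bigl(\prod_{a=0}^{h-1}\frac{a!}{(k+a)!}\Bigr)^{\ell}.$$
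\end{thm}

Some of these exceptional series are listed in Table \ref{tab}. Theorem \ref{cyclic} also disproves an expectation stated in \cite{DL}, see Remark \ref{expect}. We stress that our results do not cover line bundles on $X$ that are not invariant, see Remark \ref{limits}.

\begin{table}[htp!]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\ell$ & $g$ & $\tilde g$ & $(r,d)$ & $\rho(\tilde g,r,d)$ & number\\
\hline
$2$ & $4$ & $7$ & $(1,4)$ & $-1$ & $3$\\
\hline
$2$ & $12$ & $23$ & $(3,20)$ & $-1$ & $11550$\\
\hline
$3$ & $6$ & $16$ & $(2,12)$ & $-2$ & $30$\\
\hline
$5$ & $5$ & $21$ & $(4,20)$ & $-4$ & $24$\\
\hline
\end{tabular}
\end{center}
\caption{Invariant linear series with negative Brill--Noether number}\label{tab}
\end{table}

We deduce these results from a statement on the curve $C$ alone, which involves torsion points of all orders at once.

\begin{definition}\label{adm}
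A set $S$ of torsion elements of an abelian group is admissible if those differences of elements of $S$ whose order is a power of $2$ generate a group with at most one element of order $2$.
\end{definition}

Subsets of admissible sets are admissible. A torsion subgroup is admissible precisely when it contains no Klein four-group.

\begin{thm}\label{twists}
Let $C$ be a very general curve of genus $g\geq 2$. For every admissible set $S\subset \Pic^0(C)$ and every line bundle $A$ on $C$, the sum of the Petri maps
$$\bigoplus_{\eta\in S} H^0(C,A\otimes \eta)\otimes H^0(C,K_C\otimes A^{\vee}\otimes \eta^{\vee})\longrightarrow H^0(C,K_C)$$
is injective.
\end{thm}

The $2^{g-1}(2^g-1)$ odd theta characteristics show that some condition on $2$-torsion is necessary. Combined with Riemann's Singularity Theorem, Theorem \ref{twists} gives, for every $A\in \Pic^{g-1}(C)$, the inequality
$$\sum_{\eta \text{ of odd order}} \bigl(\mathrm{mult}_{A\otimes \eta}\, \Theta\bigr)^2\leq g.$$
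Thus no translate of $\Theta$ contains more than $g$ torsion points of odd order. This is optimal, since any $g$ points lie on a translate of $\Theta$. Finiteness here follows from Raynaud's theorem \cite{R}. On an arbitrary principally polarized abelian variety, the sharp bound for $n$-torsion points is $n^{2g}-(n^2-1)^g$, see \cite{Pa}.

\vskip 4pt

We now describe the proof of Theorem \ref{twists}. An element of the kernel is followed along a chain of curves by means of its orders of vanishing at the nodes. For a single line bundle, this method is due to Eisenbud--Harris \cite{EH} and was developed in \cite{W} and \cite{JP}. The twice-marked form of the Petri map that we use, and the idea of proving its injectivity by gluing, come from Pflueger \cite{Pf}. In Section \ref{chains} we carry this out for several line bundles at the same time.

The argument requires the points of $S$ to stay distinct on \emph{every} component of the chain. An elliptic curve has only nine $3$-torsion points, so the usual chains of elliptic curves do not suffice. Instead we observe that a failure of injectivity is already visible on $g+1$ points of $S$. In Section \ref{separation} we show that monodromy moves any $g+1$ such points into a position where they remain distinct on both halves of a curve broken into two pieces of nearly equal genus. We can then argue by induction on the genus in Section \ref{verygeneral}, choosing the degeneration anew at each step. In Section \ref{covers} we reduce ramified covers to this situation by letting the branch points collide.

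\section{Petri maps on chains of curves}\label{chains}

Let $(C,p,q)$ be a smooth curve of genus $g\geq 0$ with two distinct marked points. The definitions below make sense over any field over which $p$ and $q$ are rational. For a line bundle $L$ we set
$$\Gamma(L):=H^0\bigl(C\setminus\{p,q\},L\bigr) \ \ \mbox{ and } \ \ L^{\dagger}:=K_C(p+q)\otimes L^{\vee}.$$
After choosing a local coordinate and trivializations at $p$, a tensor $x\in \Gamma(L)\otimes \Gamma(L^{\dagger})$ becomes a Laurent series in two variables. We denote by $\ord_p(x)$ its lowest total degree, and define $\ord_q(x)$ likewise. For an element of a direct sum of such spaces, the order is the minimum of the orders of the summands.

Suppose that $x=\sum c_{\alpha\beta}\, s_{\alpha}\otimes w_{\beta}$, where the $s_{\alpha}$ have pairwise distinct orders at $p$ and so do the $w_{\beta}$. The leading monomials of the terms are then distinct, hence
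\begin{equation}\label{min}
\ord_p(x)=\min\bigl\{\ord_p(s_{\alpha})+\ord_p(w_{\beta}): c_{\alpha\beta}\neq 0\bigr\}.
\end{equation}
We put
$$T(L):=\bigl\{x\in \Gamma(L)\otimes \Gamma(L^{\dagger}): \ord_p(x)\geq 1 \mbox{ and } \ord_q(x)\geq 0\bigr\}.$$
Multiplication of sections gives a map $\mu:T(L)\rightarrow H^0(C,K_C(q))=H^0(C,K_C)$. The next lemma identifies $T(L)$ with the space of coupled tensors of \cite{Pf}.

\begin{lem}\label{coupled}
One has
$$T(L)=\sum_{a,b\in \ZZ} H^0\bigl(C,L(-ap-bq)\bigr)\otimes H^0\bigl(C,K_C\otimes L^{\vee}(ap+bq)\bigr).$$
\end{lem}
\begin{proof}
The tensors on the right have order at least $1$ at both points, so they lie in $T(L)$. Conversely, let $x\in T(L)$, and choose finite dimensional subspaces $V\subset \Gamma(L)$ and $W\subset \Gamma(L^{\dagger})$ with $x\in V\otimes W$. Two complete flags have a common adapted basis. Hence each of $V$ and $W$ has a basis whose orders are pairwise distinct both at $p$ and at $q$. By (\ref{min}), every term $s\otimes w$ occurring in $x$ lies in $T(L)$, so $sw\in H^0(C,K_C)$. Then $s\otimes w$ belongs to the summand with $a=\ord_p(s)$ and $b=\ord_q(s)$.
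\end{proof}

\begin{definition}
A collection of line bundles $(L_i)_{i\in I}$ on $(C,p,q)$ is strongly Petri if the map
$$\mu:\bigoplus_{i\in I}T(A\otimes L_i)\longrightarrow H^0(C,K_C)$$
is injective for every $A\in \Pic(C)$. It is Petri if the same holds with $T(A\otimes L_i)$ replaced by $H^0(C,A\otimes L_i)\otimes H^0(C,K_C\otimes A^{\vee}\otimes L_i^{\vee})$.
\end{definition}

The second notion does not involve the marked points. By Lemma \ref{coupled}, if $(L_i)$ is strongly Petri, then $(L_i(e_ip))$ is Petri for all integers $e_i$.

\begin{lem}\label{small}
A collection is (strongly) Petri as soon as all its subcollections with at most $g+1$ members are.
\end{lem}
\begin{proof}
Fix $A$. Since $h^0(C,K_C)=g$, the hypothesis rules out $g+1$ non-zero summands. So there are at most $g$ of them, and we apply the hypothesis to these.
\end{proof}

\begin{lem}\label{base}
If $g=0$, then $T(L)=0$ for every $L$. If $g=1$ and $\OO_C(p-q)$ is not torsion, then the set of all torsion line bundles is strongly Petri.
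\end{lem}
\begin{proof}
By Lemma \ref{coupled}, the space $T(L)$ is spanned by tensors $s\otimes w$ such that $sw$ is a non-zero regular differential. This settles the case $g=0$.

If $g=1$, such $s$ and $w$ have no zeros outside $p$ and $q$. In particular $L\cong \OO_C(ap+bq)$ for some $a,b\in \ZZ$. As $p-q$ is not torsion, $s$ and $w$ are unique up to scalars. Thus $\dim T(L)\leq 1$ and $\mu$ is injective on $T(L)$. Finally, suppose that $T(A\otimes \eta)$ and $T(A\otimes \eta')$ are both non-zero for torsion bundles $\eta$ and $\eta'$. Then $\eta'\otimes \eta^{\vee}$ is a power of $\OO_C(p-q)$, hence $\eta=\eta'$.
\end{proof}

We turn to degenerations. Let $R=\CC[[t]]$ and let $\cC\rightarrow \mathrm{Spec}\, R$ be a flat projective family of curves with regular total space and smooth generic fibre. We assume that the special fibre is a nodal chain of smooth twice-marked curves $(Z_j,p_j,q_j)$, for $j=1,\ldots,n$, in which $q_j$ is glued to $p_{j+1}$. The case $n=1$ is allowed. The generic fibre is marked by sections $P$ and $Q$ passing through $p_1$ and $q_n$.

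Let $\cL_1,\ldots,\cL_s$ be line bundles on $\cC$ with generic fibres $L_i$, and set $\cL_i^{\dagger}:=\omega_{\cC/R}(P+Q)\otimes \cL_i^{\vee}$. By adjunction, $\cL_i^{\dagger}$ restricts to $(\cL_i|_{Z_j})^{\dagger}$ on each $Z_j$.

We fix finite dimensional subspaces $V_i\subset \Gamma(L_i)$ and $W_i\subset \Gamma(L_i^{\dagger})$ over $\CC((t))$. Let $v_j$ be the order of vanishing along $Z_j$. The conditions $v_j\geq 0$ define $R$-lattices $V_{ij}\subset V_i$ and $W_{ij}\subset W_i$. Restriction to $Z_j$ gives injections
$$V_{ij}/tV_{ij}\hookrightarrow \Gamma(\cL_i|_{Z_j}) \ \ \mbox{ and } \ \ W_{ij}/tW_{ij}\hookrightarrow \Gamma(\cL_i^{\dagger}|_{Z_j}).$$
For $0\neq x\in \bigoplus_i V_i\otimes W_i$, let $v_j(x)$ be the largest integer $v$ such that $t^{-v}x\in \bigoplus_i V_{ij}\otimes_R W_{ij}$. Reducing $t^{-v_j(x)}x$ modulo $t$, we obtain a \emph{non-zero} element
$$x_j\in \bigoplus_i \Gamma(\cL_i|_{Z_j})\otimes \Gamma(\cL_i^{\dagger}|_{Z_j}).$$
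Restriction commutes with multiplication, so $\mu(x)=0$ implies $\mu(x_j)=0$.

\begin{lem}\label{orders}
The following inequalities hold:
\begin{enumerate}
\item $\ord_{p_1}(x_1)\geq \ord_P(x)$ and $\ord_{q_n}(x_n)\geq \ord_Q(x)$,
\item $\ord_{q_j}(x_j)+\ord_{p_{j+1}}(x_{j+1})\geq 0$ for $j=1,\ldots,n-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The flags defined by the order at $P$ meet $V_{i1}$ and $W_{i1}$ in direct summands. Hence each of these lattices has an $R$-basis with pairwise distinct orders at $P$. We expand $t^{-v_1(x)}x$ in these bases. By (\ref{min}), all terms that occur have order at least $\ord_P(x)$. The restriction of a basis element to $Z_1$ has order at $p_1$ at least its order at $P$, and the first inequality follows. The second one is proved in the same way.

\vskip 3pt

(2) First let $u$ be a non-zero element of $V_i$ or $W_i$. Near the node, the divisor of $t^{-v_j(u)}u$ is the sum of $(v_{j+1}(u)-v_j(u))Z_{j+1}$ and an effective divisor not containing $Z_j$. Therefore
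\begin{equation}\label{node}
\ord_{q_j}\bigl(t^{-v_j(u)}u|_{Z_j}\bigr)\geq v_{j+1}(u)-v_j(u).
\end{equation}
By the elementary divisor theorem, $V_i$ has a basis that can be rescaled by powers of $t$ to a basis of $V_{ij}$, and also to a basis of $V_{i,j+1}$. The same holds for $W_i$. Expanding in these bases, we write $x$ as a sum of decomposable terms $\tau$, with
$$v_j(x)=\min_{\tau} v_j(\tau) \ \ \mbox{ and } \ \ v_{j+1}(x)=\min_{\tau} v_{j+1}(\tau).$$
Set $\delta:=v_{j+1}(x)-v_j(x)$. Only the terms with $v_j(\tau)=v_j(x)$ contribute to $x_j$, and these satisfy $v_{j+1}(\tau)-v_j(\tau)\geq \delta$. Applying (\ref{node}) to both factors of $\tau$, we find $\ord_{q_j}(x_j)\geq \delta$. Exchanging the two components gives $\ord_{p_{j+1}}(x_{j+1})\geq -\delta$.
\end{proof}

\begin{prop}\label{glue}
Assume that $\mu:\bigoplus_i T(\cL_i|_{Z_j})\rightarrow H^0(Z_j,K_{Z_j})$ is injective for $j=1,\ldots,n$. Then $\mu$ is injective on $\bigoplus_i T(L_i)$.
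\end{prop}
\begin{proof}
Suppose that $x\neq 0$ lies in the kernel, and choose $V_i$ and $W_i$ with $x\in \bigoplus_i V_i\otimes W_i$. We have $x_j\neq 0$ and $\mu(x_j)=0$, so by hypothesis $x_j\notin \bigoplus_i T(\cL_i|_{Z_j})$. In other words,
$$\ord_{p_j}(x_j)\geq 1 \ \Longrightarrow \ \ord_{q_j}(x_j)\leq -1.$$
For $j<n$, the last inequality implies $\ord_{p_{j+1}}(x_{j+1})\geq 1$ by Lemma \ref{orders}(2). Lemma \ref{orders}(1) gives $\ord_{p_1}(x_1)\geq 1$, so by induction $\ord_{q_n}(x_n)\leq -1$. This contradicts $\ord_{q_n}(x_n)\geq \ord_Q(x)\geq 0$.
\end{proof}

\begin{lem}\label{open}
Let $\cC\rightarrow B$ be a family of smooth curves over a variety, with finitely many line bundles $\cL_i$ on $\cC$. The locus in $B$ over which $(\cL_i)$ is not Petri is closed. If the family is twice-marked, the locus over which $(\cL_i)$ is not strongly Petri is a countable union of closed subsets.
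\end{lem}
\begin{proof}
We begin with the second statement. For integers $d$ and $e$, let $\Sigma_{d,e}\subset \Pic^d(\cC/B)$ be the set of line bundles $A$ such that the kernel of $\mu$ on $\bigoplus_i T(A\otimes L_i)$ contains a non-zero element built from sections with poles of order at most $e$ at the marked points. This set is constructible, as one sees by stratifying so that the spaces of sections involved commute with base change. It is stable under specialization along $R$-valued points, by Lemma \ref{orders}(1) with $n=1$. Hence it is closed, and so is its image in $B$, by properness. The locus in question is the union of these images.

The same argument applies to the ordinary Petri maps. In that case there is no parameter $e$, and only finitely many degrees $d$ give a non-zero source.
\end{proof}

\section{Separating torsion points}\label{separation}

In this section, groups are written additively. We say that a homomorphism \emph{separates} an admissible set $S$ if it is injective on $S$ and the image of $S$ is again admissible.

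\begin{lem}\label{test}
Let $S$ be an admissible subset of a finite abelian group $\Omega$, with $|S|\leq g+1$. There is a set $\Delta\subset \Omega$ of at most $\binom{g+1}{2}$ elements of prime order, at most one of them of order $2$, such that every homomorphism $\varphi$ defined on $\Omega$ with $0\notin \varphi(\Delta)$ separates $S$.
\end{lem}
\begin{proof}
Let $H$ be the group generated by those differences of elements of $S$ whose order is a power of $2$. It is cyclic, because $S$ is admissible. For each unordered pair of distinct elements of $S$, choose a multiple of their difference that has prime order. We take this prime to be odd unless the difference lies in $H$. Let $\Delta$ be the set of chosen elements. Those of order $2$ lie in $H$, so there is at most one.

If $0\notin \varphi(\Delta)$, then $\varphi$ is injective on $S$. Moreover, the image of a difference not lying in $H$ has order divisible by an odd prime. Hence all differences in $\varphi(S)$ whose order is a power of $2$ lie in the cyclic group $\varphi(H)$.
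\end{proof}

For $g\geq 2$ we set $g_1:=\lfloor g/2\rfloor$ and $g_2:=g-g_1$. We write the standard symplectic module $(\ZZ/N)^{2g}$ as the orthogonal sum of $(\ZZ/N)^{2g_1}$ and $(\ZZ/N)^{2g_2}$, with projections $\pr_1$ and $\pr_2$. The induction in the next section rests on the following count.

\begin{prop}\label{split}
Let $S\subset (\ZZ/N)^{2g}$ be admissible with $|S|\leq g+1$, where $g\geq 2$. Then there exists $\gamma\in \Sp_{2g}(\ZZ/N)$ such that both $\pr_1$ and $\pr_2$ separate $\gamma(S)$.
\end{prop}
\begin{proof}
Let $\Delta$ be as in Lemma \ref{test}, and choose $\gamma$ uniformly at random. Let $v\in \Delta$ have prime order $\lambda$. The group $\Sp_{2g}(\ZZ/N)$ surjects onto $\Sp_{2g}(\ZZ/\lambda)$, which is transitive on non-zero vectors. So $\gamma(v)$ is uniformly distributed among the $\lambda^{2g}-1$ elements of order $\lambda$. The probability that one of its two projections vanishes equals
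$$\frac{(\lambda^{2g_2}-1)+(\lambda^{2g_1}-1)}{\lambda^{2g}-1}<\epsilon_{\lambda}:=\lambda^{-2g_1}+\lambda^{-2g_2}.$$
At most one element of $\Delta$ has order $2$. Hence the probability that this happens for some $v\in \Delta$ is at most
$$\epsilon_2+\Bigl(\binom{g+1}{2}-1\Bigr)\epsilon_3.$$
For $g=2$ this equals $\frac12+\frac49<1$. For $g=3$ it equals $\frac{5}{16}+\frac{50}{81}<1$. For $g\geq 4$ we have $g_1\geq 2$ and $g\leq 2g_1+1$, so it is at most
$$\frac18+\frac{2(g_1+1)(2g_1+1)}{9^{g_1}}\leq \frac18+\frac{30}{81}<1.$$
Thus for some $\gamma$, Lemma \ref{test} applies to both $\pr_1\circ\gamma$ and $\pr_2\circ\gamma$.
\end{proof}

\section{Torsion twists on a very general curve}\label{verygeneral}

We prove Theorem \ref{twists} in the following stronger form, which is the one suited to induction.

\begin{thm}\label{strong}
On a very general twice-marked curve $(C,p,q)$ of genus $g\geq 1$, every admissible subset of $\Pic^0(C)$ is strongly Petri.
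\end{thm}
\begin{proof}
The case $g=1$ follows from Lemma \ref{base}. Let $g\geq 2$, and choose curves $(C_1,p_1,q_1)$ and $(C_2,p_2,q_2)$ of genera $g_1$ and $g_2$ for which the conclusion holds.

For $N\geq 3$, let $\cM_{g,2}[N]$ be the fine moduli space of twice-marked curves together with a symplectic basis of $\Pic^0(C)[N]$. Here the Weil pairing is normalized by a fixed primitive $N$-th root of unity. This space is finite over $\cM_{g,2}$, and it is irreducible by \cite{DM}. A subset of $(\ZZ/N)^{2g}$ defines a collection of line bundles on the universal curve.

\vskip 4pt

\noindent \emph{Claim. If an admissible set $S\subset (\ZZ/N)^{2g}$ is separated by both $\pr_1$ and $\pr_2$, then it is strongly Petri at a very general point of $\cM_{g,2}[N]$.}

\vskip 4pt

By Lemma \ref{open} and irreducibility, it suffices to find one point at which $S$ is strongly Petri. We glue $q_1$ to $p_2$. We choose a smoothing $\cC\rightarrow \mathrm{Spec}\, R$ of $C_1\cup C_2$ with regular total space, together with sections $P$ and $Q$ through $p_1$ and $q_2$. The special fibre is of compact type, so $\Pic^0(\cC/R)$ is a principally polarized abelian scheme with special fibre $\Pic^0(C_1)\times \Pic^0(C_2)$. Its $N$-torsion is finite \'etale over $R$, hence constant. Symplectic bases for $C_1$ and $C_2$ therefore give a symplectic basis for the generic fibre. Each $\eta\in S$ is represented by a line bundle on $\cC$ restricting to $\pr_1(\eta)$ on $C_1$ and to $\pr_2(\eta)$ on $C_2$.

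Let $A$ be a line bundle on the geometric generic fibre. It is defined over $\CC((t^{1/e}))$ for some $e\geq 1$. We make this base change and take the minimal resolution of the total space. The new special fibre is a chain with ends $C_1$ and $C_2$, whose other components are rational. We extend $A$ to a line bundle $\mathcal A$ on this regular surface and consider the bundles $\mathcal A\otimes \eta$, for $\eta\in S$.

On $C_j$ they restrict to the twists of the single bundle $\mathcal A|_{C_j}$ by the points $\pr_j(\eta)$. These points are pairwise distinct and form an admissible set. By the choice of $C_1$ and $C_2$, the hypothesis of Proposition \ref{glue} holds on these two components. It holds on the rational components by Lemma \ref{base}. We conclude that $\mu$ is injective on $\bigoplus_{\eta\in S}T(A\otimes \eta)$, and this persists under field extension.

So $S$ is strongly Petri on the geometric generic fibre. The algebraic closure of $\CC((t))$ is isomorphic to $\CC$ as an extension of $\overline{\mathbb Q}$. This fibre thus provides the required point of $\cM_{g,2}[N]$, and the Claim follows.

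\vskip 4pt

There are countably many pairs $(N,S)$. Hence a very general $(C,p,q)$ satisfies the conclusion of the Claim for all of them and for all symplectic bases. By Lemma \ref{small}, it remains to consider an admissible set $S\subset \Pic^0(C)$ with $|S|\leq g+1$. It lies in $\Pic^0(C)[N]$ for some $N\geq 3$. By Proposition \ref{split}, in a suitable symplectic basis it is separated by both projections, so it is strongly Petri.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twists}]
A very general curve $C$ has points $p$ and $q$ for which the conclusion of Theorem \ref{strong} holds, and strongly Petri collections are Petri.
\end{proof}

\section{Brill--Noether theory of abelian covers}\label{covers}

In this section we prove Theorems \ref{main}, \ref{loci} and \ref{cyclic}. Let $\pi:X\rightarrow C$ be a $G$-cover unramified outside $B:=b_1+\cdots+b_m$, and let $M$ be a linearized line bundle with eigensheaves $A_{\chi}$. Multiplication followed by the trace gives an equivariant isomorphism
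$$\pi_*(K_X\otimes M^{\vee})\cong (\pi_*M)^{\vee}\otimes K_C.$$
Consequently, up to the factor $|G|$, the map $\mu_M^G$ is the sum of Petri maps
\begin{equation}\label{sum}
\bigoplus_{\chi\in \widehat G}H^0(C,A_{\chi})\otimes H^0(C,K_C\otimes A_{\chi}^{\vee})\longrightarrow H^0(C,K_C).
\end{equation}

We write $\pi_*\OO_X=\bigoplus_{\chi}P_{\chi}$ and $A:=(\pi_*M)^G$. At each point of $X$, the natural map $\pi^*A\rightarrow M$ vanishes to an order smaller than the order of the stabilizer. Thus $\pi^*A\subset M\subset \pi^*(A(B))$, and therefore
\begin{equation}\label{eigen}
A_{\chi}=A\otimes P_{\chi}(D_{\chi}), \ \ \mbox{ where } \ 0\leq D_{\chi}\leq B.
\end{equation}

\subsection{The equivariant Petri map.}

\begin{prop}\label{branched}
Let $(C,p,q)$ satisfy the conclusion of Theorem \ref{strong}, and let $b_1,\ldots,b_m\in C$ be very general. Assume that $G$ contains no Klein four-group. Then for every $G$-cover unramified outside $B$, and all divisors $D_{\chi}$ supported on $B$, the collection $\bigl(P_{\chi}(D_{\chi})\bigr)_{\chi\in \widehat G}$ is Petri.
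\end{prop}
\begin{proof}
Set $N:=|G|$ and $J:=\Pic^0(C)$. The curve
$$C_N:=\bigl\{(b,\xi)\in C\times J: \xi^{\otimes N}\cong \OO_C(b-p)\bigr\}$$
is finite and \'etale over $C$. It is irreducible, because the Abel--Jacobi map is surjective on fundamental groups. Each triple $(\eta,a,e)\in J[N]\times \ZZ^m\times \ZZ$ defines a family of line bundles
$$L(\eta,a,e):=\eta\otimes \xi_1^{\otimes a_1}\otimes \cdots \otimes \xi_m^{\otimes a_m}\otimes \OO_C(ep),$$
parametrized by the points $(b_k,\xi_k)_{k=1}^m$ of $(C_N)^m$. We call $(\eta, a \bmod N)\in \Omega:=J[N]\times (\ZZ/N)^m$ the \emph{symbol} of the triple.

\vskip 3pt

Consider finitely many triples whose symbols are distinct and form an admissible set $S\subset \Omega$. We claim that the corresponding collection is Petri over a dense open subset of $(C_N)^m$. By Lemma \ref{small} we may assume $|S|\leq g+1$, and by Lemma \ref{open} it suffices to find one point where it is Petri. We take $b_k=p$ for all $k$, so that $\xi_1,\ldots,\xi_m\in J[N]$ are arbitrary. Then $L(\eta,a,e)=\varphi(\eta,a)\otimes \OO_C(ep)$ for the homomorphism
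$$\varphi:\Omega\rightarrow J[N], \ \ \ \varphi(\eta,a):=\eta+a_1\xi_1+\cdots+a_m\xi_m.$$
Choose the $\xi_k$ uniformly at random, and let $(\eta,a)\in \Omega$ have prime order $\lambda$. If $a=0$, then $\varphi(\eta,a)\neq 0$. Otherwise $\sum_k a_k\xi_k$ is uniformly distributed in $J[\lambda]$, so $\varphi(\eta,a)$ vanishes with probability at most $4^{-g}$. Since $\binom{g+1}{2}<4^g$, Lemma \ref{test} shows that $\varphi$ separates $S$ for some choice of the $\xi_k$. Then $\varphi(S)$ is strongly Petri, and Lemma \ref{coupled} proves the claim.

\vskip 3pt

Now let $b_1,\ldots,b_m$ be very general, and fix roots $\xi_k$ of $\OO_C(b_k-p)$. All of the countably many collections just considered are then Petri. Moreover, no non-zero divisor supported on $\{p,b_1,\ldots,b_m\}$ is principal. It follows that the homomorphism $(\eta,a,e)\mapsto L(\eta,a,e)$ is injective. So each line bundle in its image $\Lambda\subset \Pic(C)$ has a well-defined symbol. This symbol vanishes exactly for the bundles $\OO_C(D)$ with $D$ supported on $\{p,b_1,\ldots,b_m\}$.

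The multiplication maps $P_{\chi}\otimes P_{\psi}\rightarrow P_{\chi\psi}$ are isomorphisms outside $B$. In particular $P_{\chi}^{\otimes N}\cong \OO_C(\sum_k a_kb_k)$ for some $a\in \ZZ^m$. Thus $P_{\chi}$ differs from $L(0,a,\deg P_{\chi})$ by a point of $J[N]$, and so lies in $\Lambda$. The same multiplication maps show that sending $\chi$ to the symbol of $P_{\chi}$ defines a homomorphism $\widehat G\rightarrow \Omega$.

This homomorphism is injective. Indeed, if the symbol of $P_{\chi}$ vanishes, then $P_{\chi}$ has a rational section $f$ whose divisor is supported on $\{p,b_1,\ldots,b_m\}$. We view $f$ as a rational function on $X$ in the $\chi$-eigenspace. Then $f^N$ is a rational function on $C$ whose divisor is supported on the same set, so it is constant. As $X$ is connected, $f$ is constant and $\chi$ is trivial.

Therefore the symbols of the bundles $P_{\chi}(D_{\chi})$ are distinct and form a subgroup isomorphic to $\widehat G\cong G$. This subgroup is admissible, so the collection is Petri.
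\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A pointed curve $[C,b_1,\ldots,b_m]$ has finitely many $G$-covers unramified outside $B$, and these fit into a family over a finite cover of $\cM_{g,m}$. There are finitely many choices of divisors $0\leq D_{\chi}\leq B$. By Lemma \ref{open}, the pointed curves for which one of the resulting collections $(P_{\chi}(D_{\chi}))$ is not Petri form a closed subset of $\cM_{g,m}$. By Proposition \ref{branched} this is a proper subset. The first assertion now follows from (\ref{sum}) and (\ref{eigen}).

\vskip 3pt

Suppose instead that $G$ contains a Klein four-group. Being abelian, it also has a quotient $G/G_0\cong \ZZ/2\times \ZZ/2$. Let $C$ have genus $2$, and let $w_1,w_2,w_3$ be distinct Weierstrass points. The $2$-torsion bundles $\OO_C(w_2-w_1)$ and $\OO_C(w_3-w_1)$ define a surjection $H_1(C,\ZZ)\rightarrow G/G_0$. For $m$ large, we lift it to a surjection $H_1(C\setminus B,\ZZ)\rightarrow G$, sending the loops around the $b_k$ to elements that generate $G_0$ and have sum zero. For the resulting cover, the eigensheaves of $M=\pi^*\OO_C(w_1)$ include $\OO_C(w_1)$, $\OO_C(w_2)$ and $\OO_C(w_3)$. The source of (\ref{sum}) then has dimension at least $3$, whereas $h^0(C,K_C)=2$.
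\end{proof}

\subsection{Equivariant Brill--Noether loci.}

We recall the theorem of Fulton--Lazarsfeld \cite{FL}. Let $E\rightarrow F$ be a map of vector bundles on an irreducible projective variety $Y$, with $E^{\vee}\otimes F$ ample. Then a degeneracy locus of expected codimension $c$ is non-empty if $\dim Y\geq c$, and connected if $\dim Y>c$. Each $W^r_d(C)$ with $g-d+r>0$ is such a locus in $\Pic^d(C)$, with $c=(r+1)(g-d+r)$. When it has codimension $c$, its class is $\prod_{a=0}^r\frac{a!}{(g-d+r+a)!}\,\theta^c$. For both facts see \cite[Chapter VII]{ACGH}.

\begin{proof}[Proof of Theorem \ref{loci}]
The scheme $W^{\hh}(M)$ is the intersection of the subschemes
$$W_{\chi}:=\bigl\{\alpha\in \Pic^0(C): h^0(C,A_{\chi}\otimes \alpha)\geq h_{\chi}\bigr\}.$$
If $h_{\chi}k_{\chi}=0$, then $W_{\chi}=\Pic^0(C)$. Otherwise $W_{\chi}$ is a translate of a classical Brill--Noether locus of expected codimension $h_{\chi}k_{\chi}$.

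Fix $\alpha\in \Pic^0(C)$. On a neighbourhood $U$ of $\alpha$, the cohomology of the twists of $A_{\chi}$ is computed by a matrix
$$\Phi_{\chi}:U\longrightarrow \mathrm{Hom}\bigl(H^0(C,A_{\chi}\otimes \alpha),H^1(C,A_{\chi}\otimes \alpha)\bigr).$$
This matrix vanishes at $\alpha$, and its differential there is dual to the Petri map of $A_{\chi}\otimes \alpha$, see \cite[Chapter IV, \S 4]{ACGH}. By Theorem \ref{main} applied to $M\otimes \pi^*\alpha$, the product $\Phi$ of the maps $\Phi_{\chi}$ is smooth at $\alpha$. If $\alpha\in W^{\hh}(M)$, then near $\alpha$ this scheme is the preimage under $\Phi$ of a product of generic determinantal varieties, of codimensions $h_{\chi}k_{\chi}$. These varieties are normal and Cohen--Macaulay \cite[Chapter II]{ACGH}.

Hence $W^{\hh}(M)$ is either empty, or normal and Cohen--Macaulay of pure dimension $\rho_G$. In particular it is empty when $\rho_G<0$. The same local description shows that the $W_{\chi}$ meet generically transversally, which gives the formula for the class.

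All of this applies equally to the intersection of any subfamily of the $W_{\chi}$. Assume $\rho_G\geq 0$, and intersect the loci $W_{\chi}$ with $h_{\chi}k_{\chi}>0$ one at a time, starting from $\Pic^0(C)$. Ampleness is preserved under restriction, so the Fulton--Lazarsfeld theorem applies at each step. It shows inductively that each partial intersection is non-empty, and that it is connected if its dimension is positive. Being normal, it is then irreducible, and the induction can continue.
\end{proof}

\subsection{\'Etale cyclic covers.}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $\eta\in \Pic^0(C)$ be a point of order $\ell$ defining the cover. The group is cyclic and acts freely, so the invariant line bundles on $X$ are the pullbacks $\pi^*A$. Here $A$ is unique up to a power of $\eta$. We may therefore assume $d=\ell e$, and we set $c:=g-1-e\geq 0$.

We have $\pi^*A\in W^r_d(X)$ if and only if there are non-negative integers $h_0,\ldots,h_{\ell-1}$ with sum $r+1$ such that $h^0(C,A\otimes \eta^{\otimes i})\geq h_i$ for all $i$. For such a vector, $\rho_G=g-\sum_i h_i(h_i+c)$. On the other hand,
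$$\rho:=\rho(\tilde g,r,d)=\ell(g-1)+1-(r+1)(r+1+\ell c).$$
Comparing the two expressions, we obtain
\begin{equation}\label{compare}
\ell\rho_G=\rho+\ell-1-\sum_{i<j}(h_i-h_j)^2.
\end{equation}
The last sum is smallest when the $h_i$ differ from one another by at most $1$, and it then equals $b(\ell-b)$. Since $b(\ell-b)+1-\ell=(b-1)(\ell-b-1)$, the first statement follows from Theorem \ref{loci}.

The bound $(b-1)(\ell-b-1)$ is non-negative unless $b=0$. If $b=0$, it equals $1-\ell$ and $\rho\equiv 1 \bmod \ell$, so $1-\ell$ is the only negative value that occurs. For this value, (\ref{compare}) shows that $\rho_G\geq 0$ forces $h_i=h$ for all $i$ and $\rho_G=0$. That is, $g=\ell hk$ with $k=h+c$. By Theorem \ref{loci}, the corresponding bundles $A$ form a reduced finite scheme, whose length is given by the class formula and $\theta^g=g!$. Dividing by $\ell$ counts their pullbacks.
\end{proof}

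\begin{remark}\label{expect}
For a general \'etale double cover, D'Evangelista and Lelli-Chiesa \cite[\S 2.3]{DL} expected that $W^r_{2g-2}(X)$ coincides with the Prym--Brill--Noether locus whenever $-r\leq \rho(2g-1,r,2g-2)<r$. In particular, all its points would have norm $K_C$. This fails for all $r\geq 2$ with $-1\leq \rho(2g-1,r,2g-2)<r$, for instance for $r=2$ and $g=5$. Indeed, $\rho\equiv r \bmod 2$, so Theorem \ref{cyclic} produces a bundle $\pi^*A\in W^r_{2g-2}(X)$. After twisting by $\eta$, we may assume $h^0(C,A)\geq 2$. A Petri general curve has no theta characteristic with two independent sections, so $\mathrm{Nm}(\pi^*A)=A^{\otimes 2}\not\cong K_C$.
\end{remark}

\begin{remark}\label{limits}
Two questions lie beyond these methods. First, they say nothing about line bundles on $X$ that admit no linearization. In particular, we do not decide which non-invariant linear series exist in the range $-r\leq \rho<0$ of \cite{S}. Second, for a fixed group containing a Klein four-group, we do not know whether the conclusion of Theorem \ref{main} holds once $g$ is large. Our induction passes through curves of genus $2$, where it is false.
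\end{remark}

\end{document}
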